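# Optimal pressure bounds on the local pair correlation of Lieb-Liniger bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** For strongly repulsive Lieb-Liniger bosons at low temperature, the local pair correlation $g^{(2)}(0)$ is known to approach $2p/(n\varepsilon)$. Here $p$ is the pressure, $n$ the density and $\varepsilon=\hbar^2c^2/2m$ the interaction scale. We turn this asymptotic relation into an exact statement on the whole phase diagram. From the Yang-Yang equation, with no expansion, we prove that $2p/(n\varepsilon+6e)\le g^{(2)}(0)\le 2p/(n\varepsilon+2e)$ at every coupling, density and temperature, where $e$ is the energy density. Both constants are optimal. It follows that the relative error of the asymptotic relation always lies between $p/(n\varepsilon)$ and $6p/(n\varepsilon)$. The upper bound also holds in every Bethe eigenstate at any particle number and in generalized Gibbs states. There the lower bound holds with 6 replaced by $\kappa+3$, where $\kappa$ is the kurtosis of the rapidity distribution.

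## I. Introduction

Ultracold atoms in tight waveguides realize the Lieb-Liniger gas [1] from weak coupling to fermionization. The local pair correlation $g\equiv g^{(2)}(0)$ tracks this crossover. It has been measured by photoassociation [2] and, in the form of Tan's contact, from momentum tails [3].

Exact representations of $g$ by integral equations are known in equilibrium [4,5] and in general macrostates [6,7]. Explicit formulas are asymptotic and apply in separate regimes [5,8,9]; see Ref. [10] for a recent review of the model. The finite temperature survey [9] treats six such regimes. Its formulas do not cover the crossovers between them, or the central region where coupling and degeneracy are both of order one.

Wang, Huang, Lee, Yin, Guan and Batchelor [11] found that a single relation,

$$g=\frac{2p}{n\varepsilon}+O(\gamma^{-4}),\qquad \gamma=c/n, \tag{1}$$

describes the Tomonaga-Luttinger liquid (TLL), quantum critical and quasi-classical regions at strong coupling and low temperature. Strong coupling results were extended to higher correlations in Ref. [12]. De Rosi *et al.* [13] explained the proportionality to $p$ through the hard-core model. None of these results comes with an error bound. The closest inequality known to us is that of Il'in, Shpagina and Lychkovskiy [14], which bounds the ground state interaction energy density by $p$. It is tight at weak coupling, but exceeds (1) by a factor $\gamma/2$ at strong coupling.

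In this paper we prove that every thermal equilibrium state satisfies

$$\boxed{\;\frac{2p}{n\varepsilon+6e}\le g\le\frac{2p}{n\varepsilon+2e}\;} \tag{2}$$

and that neither constant can be improved. Either $e$ or $p$ can be eliminated from (2). In particular, with $x=p/(n\varepsilon)$,

$$x\le\frac{2x}{g}-1\le 6x. \tag{3}$$

Thus $g\approx 2p/(n\varepsilon)$ is accurate if and only if $p\ll n\varepsilon$, and the pressure controls $g$ even where that approximation fails. For every Bethe eigenstate of $N\ge2$ particles, and for every macrostate, we prove

$$\frac{2p}{n\varepsilon+(\kappa+3)e}\le g\le\frac{2p}{n\varepsilon+2e}. \tag{4}$$

The thermal result (2) does not follow from (4), because $\kappa$ becomes arbitrarily large in the degenerate, nearly ideal Bose gas.

## II. Model and equation of state

We use units $\hbar=2m=k_B=1$, so that $\varepsilon=c^2$. On a ring of length $L$ the Hamiltonian is

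$$\mathcal H=-\sum_{i=1}^N\frac{\partial^2}{\partial x_i^2}+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0. \tag{5}$$

We write $n=N/L$ and $g=\langle\Psi^\dagger\Psi^\dagger\Psi\Psi\rangle/n^2$. This section collects known formulas in a form that is common to all the states considered.

**Eigenstates.** A Bethe state has energy $E=\sum_jk_j^2$. Its rapidities are real and distinct, and solve [1,4]

$$Lk_j+2\sum_l\arctan\frac{k_j-k_l}{c}=2\pi I_j. \tag{6}$$

Put $\rho(k)=L^{-1}\sum_j\delta(k-k_j)$ and introduce the scalar product $(f_1,f_2)=\int f_1f_2\,\rho\,dk$. With $K(z)=2c/(c^2+z^2)$, define

$$(\Delta f)(k)=\int K(k-q)\,[f(k)-f(q)]\,\rho(q)\,dq. \tag{7}$$

Writing $z=k-q$ and $\delta f=f(k)-f(q)$, we have

$$(f_1,\Delta f_2)=\frac12\iint K(z)\,\delta f_1\,\delta f_2\,\rho(k)\rho(q)\,dk\,dq. \tag{8}$$

Hence $\Delta$ is bounded, symmetric and non-negative, and it annihilates constants. The matrix $L(1+\Delta)$ is the Gaudin matrix, whose positivity was noted in Ref. [4]. Let

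$$u=(1+\Delta)^{-1}k, \tag{9}$$

so that $2u$ is the effective velocity of generalized hydrodynamics [15].

Differentiating (6) gives $L\,\partial_Lk_j=-u(k_j)$ and $c\,\partial_ck_j=(\Delta u)(k_j)$. The pressure is $p=-\partial_LE$, and the Hellmann-Feynman theorem gives $n^2g=\partial_cE/L$. Therefore

$$e=(k,k),\qquad p=2(k,u),\qquad c\,n^2g=2(k,\Delta u)=2e-p. \tag{10}$$

The last equality is Tan's pressure relation [13,16]. We always measure rapidities from their mean, so that $e$ and $p$ refer to the rest frame. This shift leaves $g$ unchanged.

**Macrostates.** A macrostate, such as a generalized Gibbs state, is specified by a continuous density $\rho(k)\ge0$. We assume that its moments are finite. The density of holes is non-negative, which means that

$$2\pi\rho\le A\equiv1+K*\rho, \tag{11}$$

where $*$ denotes convolution. Equations (7)–(10) continue to hold [6,7].

**Thermal states.** At temperature $T>0$ and chemical potential $\mu$, the Yang-Yang equation reads [4]

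$$\epsilon=k^2-\mu-K*w,\qquad w=\frac{T}{2\pi}\ln\!\left(1+\mathrm e^{-\epsilon/T}\right),\qquad p=\int w\,dk. \tag{12}$$

It was proved in Ref. [17] that this gives the pressure in the thermodynamic limit. Let $\vartheta=(1+\mathrm e^{\epsilon/T})^{-1}$. Differentiating (12) in $\mu$ and in $k$ gives

$$\rho=\partial_\mu w=\frac{\vartheta A}{2\pi},\qquad u=\frac{\epsilon'}{2A},\qquad w'=-2\rho u. \tag{13}$$

Differentiating in $c$ gives $\partial_cw=(\vartheta/2\pi)[(\partial_cK)*w+K*\partial_cw]$, where $c\,\partial_cK=-(zK)'$. We multiply by $A$ and integrate to find

$$c\,n^2g=-c\,\partial_cp=\int w\,S'\,dk,\qquad S\equiv\Delta k=(zK)*\rho. \tag{14}$$

Integration by parts in (12) and (14) reproduces (10).

Call a non-negative function *unimodal* if it is even and non-increasing in $|k|$. Products and convolutions of unimodal functions are unimodal. Equation (12) is solved by iteration from $\epsilon=k^2-\mu$ [4], so $w$ and $\vartheta$ are unimodal. The Neumann series for $\rho=(\vartheta/2\pi)(1+K*\rho)$ converges because $\sup\vartheta<1$ and $\int K=2\pi$. Hence $\rho$ and $A$ are unimodal too. The functions $w$, $\vartheta$ and $\rho$ are smooth and have Gaussian tails.

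## III. Local pair correlations in stationary states

From now on we set $c=1$, so that $\varepsilon=1$ and $n=1/\gamma$. An overline denotes the average over two independent rapidities $k,q$, each distributed as $\rho/n$. Define

$$\Lambda=1+2n,\qquad m_j=\overline{z^j},\qquad b=\overline{\left(\frac{z^2}{1+z^2}\right)},\qquad h=\overline{\left(\frac{z^2}{\Lambda+z^2}\right)}. \tag{15}$$

Then $m_2=2e/n$. With $\kappa=n\int k^4\rho\,dk/e^2$ we also have $m_4/m_2=(\kappa+3)e/n$.

We measure the deviation from (1) by a quantity $R$, defined through

$$g=\frac{2p}{n(1+R)},\qquad\text{or equivalently}\qquad g=\frac{2m_2}{\Lambda+R}. \tag{16}$$

The two forms agree by (10). In this notation (4) reads $m_2\le R\le m_4/m_2$, and (2) reads $m_2\le R\le3m_2$.

### A. Bounds for every eigenstate and macrostate

Let $d\sigma(\lambda)$ be the spectral measure of $\Delta$ in the vector $k$. It is supported on $\lambda\ge0$. By (8) and (10),

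$$\int d\sigma=e,\qquad\int\lambda\,d\sigma=n^2b,\qquad\int\frac{\lambda}{1+\lambda}\,d\sigma=\frac{n^2g}{2}. \tag{17}$$

The function $\lambda/(1+\lambda)$ is concave, so Jensen's inequality gives

$$g\le\frac{2m_2}{m_2/b+2n}. \tag{18}$$

The same concavity gives $b\le m_2/(1+m_2)$. Comparing (18) with (16), we obtain

$$R\ge\frac{m_2}{b}-1\ge m_2. \tag{19}$$

This proves the upper bound on $g$ in both (2) and (4).

For the lower bound put $v=\Delta u=k-u$, so that $n^2g/2=(u,\Delta u)+(v,v)$. Since $\int v\rho\,dk=0$, we have $(v,v)=(n/2)\,\overline{(\delta v)^2}$. Using (8),

$$\frac g2=\overline{\left(\frac{(\delta u)^2}{1+z^2}+\frac{(\delta v)^2}{2n}\right)}\;\ge\;\overline{\left(\frac{(\delta u+\delta v)^2}{1+z^2+2n}\right)}=h. \tag{20}$$

Here we applied the Cauchy-Schwarz inequality to each pair and used $\delta u+\delta v=z$. A second application gives $m_2^2\le h\,(\Lambda m_2+m_4)$, and therefore

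$$R\le\frac{m_2}{h}-\Lambda\le\frac{m_4}{m_2}. \tag{21}$$

This completes the proof of (4).

The bound (21) becomes an equality at strong coupling. Indeed, $m_2/b-1=b^{-1}\,\overline{z^4/(1+z^2)}$. Since $b\le m_2$ and $z^4/(1+z^2)\ge z^4-z^6$, Eq. (19) yields

$$0\le\frac{m_4}{m_2}-R\le\frac{m_6}{c^2\,m_2}, \tag{22}$$

where we have restored $c$. The constant $\kappa+3$ in (4) is thus attained as $c\to\infty$ in every eigenstate.

The bounds also hold for mixtures of Bethe states with the same $N$ and $L$, such as the diagonal ensemble after a quench. To see this, write them as $2m_2^2/(\Lambda m_2+m_4)\le g\le2m_2/(\Lambda+m_2)$. The left side is jointly convex in $(m_2,m_4)$ and the right side is concave. Both inequalities therefore survive averaging, with $m_2$ and $m_4$ replaced by their ensemble means.

### B. Consequences of rapidity exclusion

At weak coupling we need a bound that uses the constraint (11). We show that every macrostate satisfies

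$$g\ge b, \tag{23}$$

$$\Xi(b)\equiv b-1-\ln b\le\frac1{2n}. \tag{24}$$

*Proof of (23).* The Fourier transforms of $K$ and $(zK)'$ are $2\pi\mathrm e^{-|s|}$ and $2\pi|s|\mathrm e^{-|s|}$. Hence

$$S'=\nu*(2\pi\rho-K*\rho),\qquad\hat\nu(s)=\frac{|s|}{\mathrm e^{|s|}-1}.$$

The function $\hat\nu$ is even and continuous, equals 1 at the origin, and vanishes at infinity. It is convex for $s>0$, because there $\hat\nu=\frac s2\coth\frac s2-\frac s2$ and $y\coth y$ is convex. By Pólya's criterion [18], such a function is the Fourier transform of a probability density.

Equation (11) now gives $S'\le1$, so $k-S$ is non-decreasing. By (8), $(k-S,\Delta k)\ge0$. Since $S=\Delta k$, this says that $\int\lambda^2d\sigma\le\int\lambda\,d\sigma$. Finally, for $\lambda\ge0$,

$$\frac{\lambda}{1+\lambda}-\frac{3\lambda-\lambda^2}{4}=\frac{\lambda(1-\lambda)^2}{4(1+\lambda)}\ge0.$$

Integrating against $d\sigma$ and using (17) gives $n^2g/2\ge n^2b/2$.

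*Proof of (24).* Let $\chi(s)=|\hat\rho(s)|^2/n^2$, so that $0\le\chi\le1$. Then $\int_0^\infty\mathrm e^{-s}\chi\,ds=1-b$. Multiplying (11) by $\rho$ and using Plancherel's theorem gives

$$\int_0^\infty(1-\mathrm e^{-s})\,\chi\,ds\le\frac1{2n}.$$

Let $\chi_0$ be the indicator function of $0<s<-\ln b$. It also satisfies $\int_0^\infty\mathrm e^{-s}\chi_0\,ds=1-b$. The product $(1-\mathrm e^{-s}/b)(\chi-\chi_0)$ is non-negative for all $s>0$. Integrating it gives $\int_0^\infty\chi\,ds\ge-\ln b$, and (24) follows.

Since $\Xi(b)\ge(1-b)^2/2$, a by-product is that $g\ge1-\sqrt\gamma$ in every macrostate. The order of this correction cannot be improved, because the ground state has $g\simeq1-(2/\pi)\sqrt\gamma$ [8].

## IV. Local pair correlations in thermal equilibrium

It remains to prove $R\le3m_2$ for thermal states. Put $y=\sqrt R$. By (16), the claim is equivalent to

$$\frac2g\le3+\frac{3\Lambda}{y^2}. \tag{25}$$

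### A. An inequality from the Yang-Yang equation

We first show that every thermal state satisfies

$$\frac2g\le1+\Lambda\,\frac{\arctan y}{y-\arctan y}. \tag{26}$$

The proof estimates $p^{-1}\int wA\,dk$ from both sides.

*Upper estimate.* The function $F=(w*\rho)/(np)$ is a unimodal probability density. As in Khinchine's representation of unimodal laws [18], $dM=-zF'(z)\,dz$ is then a probability measure. For smooth bounded $\psi$ it satisfies $\int\psi\,dM=\int(z\psi)'F\,dz$.

Apply this to $\zeta(z)=1/(1+z^2)$ and to $\theta(z)=(\arctan z)/z$. Using (14) and (16) for the first, and $(z\theta)'=K/2$ for the second, we find

$$\int\zeta\,dM=\frac{ng}{2p}=\frac1{1+y^2},\qquad\int\theta\,dM=\frac1{2np}\int w\,(A-1)\,dk.$$

The representation

$$\theta=\int_0^1\frac{d\tau}{1+\tau^2z^2}=\int_0^1\frac{\zeta\,d\tau}{\tau^2+(1-\tau^2)\zeta}$$

shows that $\theta$ is a concave function of $\zeta$. Jensen's inequality gives $\int\theta\,dM\le\theta(y)$, that is,

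$$\frac1p\int wA\,dk\le1+2n\,\theta(y). \tag{27}$$

*Lower estimate.* The ratio $w/\vartheta=-(T/2\pi)\ln(1-\vartheta)/\vartheta$ increases with $\vartheta$. Hence $w/\vartheta$ and $A$ are both non-increasing in $|k|$, and they have non-negative covariance under the weight $\vartheta$. With (13), this gives

$$\frac{\int wA\,dk}{\int w\,dk}\ge\frac{\int\vartheta A\,dk}{\int\vartheta\,dk}=\frac{n}{\int(\rho/A)\,dk}. \tag{28}$$

By its definition, $A(k)$ is the average of $(\Lambda+z^2)/(1+z^2)$ over $q$. Convexity of the reciprocal then gives

$$\frac1n\int\frac\rho A\,dk\le\overline{\left(\frac{1+z^2}{\Lambda+z^2}\right)}=\frac{1+2nh}{\Lambda}. \tag{29}$$

Combining (27)–(29) yields $\theta(y)\ge(1-h)/(1+2nh)$. This rearranges to

$$\frac1h\le1+\Lambda\,\frac{\theta(y)}{1-\theta(y)}.$$

Since $2/g\le1/h$ by (20), Eq. (26) follows.

### B. Completion of the proof

We use two rational bounds $\arctan y\le P_i/Q_i$ for $y\ge0$, where

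$$P_1=y(15+4y^2),\qquad Q_1=15+9y^2,$$

$$P_2=y(15+15y+8y^2),\qquad Q_2=15+15y+13y^2+5y^3.$$

The differences $P_i/Q_i-\arctan y$ vanish at $y=0$. They are non-negative because their derivatives are, respectively,

$$\frac{36y^6}{(1+y^2)Q_1^2},\qquad\frac{4y^4(y-5)^2}{(1+y^2)Q_2^2}.$$

The two bounds together give

$$\frac{\arctan y}{y-\arctan y}\le\frac3{y^2}+\frac45\min\left\{1,\frac2{1+y}\right\}.$$

Put $r=\frac45\Lambda-1$. Then (26) implies

$$\frac2g\le1+\frac{3\Lambda}{y^2}+\frac{2(1+r)}{1+\max\{1,y\}}. \tag{30}$$

This proves (25) whenever $r\le\max\{1,y\}$. In particular it covers all temperatures when $\gamma\ge4/3$.

Now suppose that $r>\max\{1,y\}$. Here we use rapidity exclusion. We have $\Lambda=5(1+r)/4$ and $1/(2n)=4/(5r+1)$. Define $g_*$ by $2/g_*=3+3\Lambda/r^2$, so that

$$g_*=\frac{8r^2}{12r^2+15r+15}<1.$$

Since $r>y$, it suffices to show that $g\ge g_*$.

For $0<a\le1$ one has

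$$\Xi(a)\ge\frac{3(1-a)^2}{2(1+2a)}.$$

Indeed, the difference vanishes at $a=1$ and has derivative $-(1-a)^3/[a(1+2a)^2]\le0$. Taking $a=g_*$ gives

$$\Xi(g_*)\ge\frac{(4r^2+15r+15)^2}{2(4r^2+5r+5)(28r^2+15r+15)}>\frac4{5r+1}. \tag{31}$$

The last step follows, for $r\ge1$, from the identity

$$\begin{aligned}&(5r+1)(4r^2+15r+15)^2-8(4r^2+5r+5)(28r^2+15r+15)\\&\qquad=5r^3(4r-7)^2+395r^2+375(r-1).\end{aligned}$$

By (24) and (31), $\Xi(b)<\Xi(g_*)$. Since $\Xi$ decreases on $(0,1]$, we get $b>g_*$. Then (23) gives $g>g_*$.

This proves (25), and hence (2), for all $T>0$. The ground state follows by letting $T\to0$ at fixed $n$. In this limit $g$ and $p$ converge because the free energy density is concave in $c$ and convex in $n$, and $e$ converges by (10).

### C. Bounds in terms of one thermodynamic quantity

We restore $c$ and write $x=p/(n\varepsilon)$. By (10), $2e/(n\varepsilon)=x+g/\gamma$. Substituting this into (2) and solving the two quadratic inequalities gives

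$$\Gamma_3\le g\le\Gamma_1,\qquad\Gamma_j=\frac{4x}{1+jx+\sqrt{(1+jx)^2+8jx/\gamma}}. \tag{32}$$

Eliminating $p$ instead gives

$$\frac{4e}{n\varepsilon(1+2/\gamma)+6e}\le g\le\frac{4e}{n\varepsilon(1+2/\gamma)+2e}. \tag{33}$$

Both (32) and (33) are equivalent to (2).

The interaction energy density $c\,n^2g$ lies between 0 and $e$, so (10) implies $p/2\le e\le p$. Inserting this into (2) proves (3). This last simplification loses some accuracy, and we do not claim that the constant 6 in (3) is optimal.

Equation (3) also shows that $2x-g$ is of exact order $x^2$ when $x$ is small. In the degenerate gas $x\sim\gamma^{-2}$, which gives the error term in (1). In the non-degenerate gas the error is of order $(T/\varepsilon)^2$.

## V. High temperature and quantum critical limits

We return to $c=1$. Let $\mu\to-\infty$ at fixed $T$. Then $n\to0$, $\Lambda\to1$, and $\rho/n$ becomes Maxwellian, so that $z$ is Gaussian with variance $m_2=T$. Equations (18) and (20) give $2h\le g\le2b$, which forces $g\to2b$. By (16),

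$$\frac R{m_2}\to\frac1{b(T)}-\frac1T,\qquad b(T)=\int\frac{dz}{\sqrt{2\pi T}}\,\frac{z^2\,\mathrm e^{-z^2/2T}}{1+z^2}. \tag{34}$$

For $T\to\infty$ we have $b\to1$, and the ratio tends to 1. For $T\to0$ we have $b=T-3T^2+O(T^3)$, and the ratio tends to 3. Both constants in (2) are therefore optimal.

Next take the quantum critical limit, $T\to0$ at fixed $\mu/T$. Here $\rho$ becomes a Fermi-Dirac distribution and $m_2/x\to1$. The remainder in (22) is $O(T^2)$, so that

$$g=2x-2\,\Theta\,x^2+o(x^2),\qquad\Theta=\frac32\left[1+\frac{\mathrm{Li}_{1/2}\,\mathrm{Li}_{5/2}}{\mathrm{Li}_{3/2}^2}\right], \tag{35}$$

with all polylogarithms evaluated at $-\mathrm e^{\mu/T}$. The function $\Theta$ tends to 3 on the quasi-classical side and to $12/5$ on the TLL side. In the ground state the latter value gives $g-2x\simeq-32\pi^4/(15\gamma^4)$, which agrees with the known expansion of the energy [10].

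Terms such as (35) can also be reached by strong coupling expansions. What (22) adds is an explicit remainder that is valid at every coupling.

## VI. Conclusion and discussion

The relation of Ref. [11] between the local pair correlation and the pressure is the small-$p/(n\varepsilon)$ limit of the inequalities (2). These hold throughout the equilibrium phase diagram, including the crossover regions, and their constants are optimal. The two bounds never differ by more than a factor of 3, and they merge at quantum criticality. The upper bound requires neither thermal equilibrium nor the thermodynamic limit.

The bounds can be tested without measuring a temperature. Expansion in one dimension gives the rapidity distribution [19], and hence $e$ and $\kappa$. Photoassociation [2] or momentum tails [3] give $g$. For a homogeneous Lieb-Liniger gas in the thermodynamic limit, a value of $g$ below the lower bound in (33) certifies that the state is not thermal.

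Our proofs concern the homogeneous, single-component gas. In a trap the bounds apply locally only to the extent that the local density approximation holds. Whether similar optimal inequalities exist for multicomponent gases or for higher local correlations remains open.
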